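\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bD}{{\mathbf D}}
\newcommand{\bV}{{\mathbf V}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\frakb}{{\mathfrak b}}
\newcommand{\frakj}{{\mathfrak j}}
\newcommand{\frakk}{{\mathfrak k}}
\newcommand{\frakm}{{\mathfrak m}}
\newcommand{\ad}{{\mathrm{ad}}}
\newcommand{\cris}{{\mathrm{cris}}}
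\newcommand{\End}{{\mathrm{End}}}
\newcommand{\Fil}{{\mathrm{Fil}}}
\newcommand{\Gal}{{\mathrm{Gal}}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\Hom}{{\mathrm{Hom}}}
\newcommand{\Ind}{{\mathrm{Ind}}}
\newcommand{\Ker}{{\mathrm{Ker}}}
\newcommand{\rig}{{\mathrm{rig}}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\Sym}{{\mathrm{Sym}}}
\newcommand{\un}{{\mathrm{un}}}
\newcommand{\sd}{{\mathsf d}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title{Exact moduli interpretations of crystabelline and crystalline deformation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p\geq 5$ and let $\bar\rho$ be a two-dimensional mod $p$ representation of $G_{\bQ_p}$ with scalar endomorphisms. For every regular weight and every non-scalar principal series type, we show that Kisin's deformation ring of $\bar\rho$ represents a functor defined by finitely generated Wach modules, with no $p$-power torsion to be removed. For the crystalline ring, we show that Fontaine's torsion condition is exact for generic $\bar\rho$ in weights up to about $p^2/4$. We also show that no condition of this kind is exact in general, because Kisin's crystalline rings do not satisfy unramified descent.
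\end{abstract}
\tableofcontents

\section{Introduction}

Kisin \cite{Kis08} defines his potentially crystalline deformation rings by prescribing their points in characteristic zero. The definition gives no criterion for a deformation over an Artinian ring to be a point. In particular, it gives no direct access to the special fibers measured by the Breuil--M\'ezard conjecture.

Fontaine \cite{Fon97} had proposed to work with subquotients of lattices instead. For Hodge--Tate weights in an interval, this recovers Kisin's ring up to $p$-power torsion, by Berger \cite{Ber04} and Liu \cite{Liu07}. Min recently gave a version which involves only torsion objects.

\begin{thm}[\cite{Min26}]
The lifts of a mod $p$ representation of a $p$-adic field which admit a finitely generated prismatic $F$-model of height $h$ are parametrised by a quotient of the framed deformation ring. Its maximal $\bZ_p$-flat quotient is Kisin's crystalline ring for weights in $[0,h]$.
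\end{thm}

We ask when a condition of this kind gives Kisin's ring itself, for a fixed Hodge type. This happens in the Fontaine--Laffaille range, see \cite{Ram93}. Outside that range there are moduli descriptions of resolutions of the rings in small weights, as in \cite{Bar20,BLHL26}. In this note we study two-dimensional representations of $G_{\bQ_p}$ which become crystalline over an abelian extension. The answer turns out to depend on whether the inertial type is scalar.

Let $p\geq 5$. Let $E/\bQ_p$ be a finite extension, with ring of integers $\calO$, uniformiser $\varpi$ and residue field $\bF$. The cyclotomic character $\varepsilon$ has Hodge--Tate weight $1$ and reduction $\omega$. Put $F_m=\bQ_p(\mu_{p^m})$, and identify $\Gamma=\Gal(F_\infty/\bQ_p)$ with $\bZ_p^\times$ by $\varepsilon(\gamma_a)=a$. Fix an integer $h\geq 1$ and a character $\eta:\Gamma\to\calO^\times$ of finite order. Let $n\geq1$ be minimal such that $\eta$ is trivial on $1+p^n\bZ_p$.

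Let $\bar\rho:G_{\bQ_p}\to\GL_2(\bF)$ satisfy $\End(\bar\rho)=\bF$, and let $\delta$ be a lift of $\det\bar\rho$ which equals $\varepsilon^h\eta$ on inertia. Let $(R,\frakm)$ be the universal deformation ring of $\bar\rho$ with determinant $\delta$. We write $R^{h,\eta}=R/\frakk$ for Kisin's potentially crystalline quotient of weights $(0,h)$ and inertial type $1\oplus\eta$, which may be zero. Up to twist, this covers all regular weights and all principal series types. The geometry of these rings is studied in \cite{HP19,An26}.

\begin{dfn}
An $E$-representation of $G_{\bQ_p}$, of any finite dimension, is of type $(h,\eta)$ if it is potentially crystalline, its Hodge--Tate weights lie in the set $\{0,h\}$, and its inertial type is a sum of copies of $1$ and $\eta$. A finite $\calO[G_{\bQ_p}]$-module is of type $(h,\eta)$ if it is a quotient of a stable lattice in such a representation.
\end{dfn}

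No multiplicities are prescribed. The finite modules of type $(h,\eta)$ are closed under direct sums and subquotients. So they define a quotient $S^{h,\eta}$ of $R$ by \cite{Ram93}.

We now define a condition which does not refer to characteristic zero. Let $\bD(V)$ be the \'etale $(\varphi,\Gamma)$-module of $V$, in the variable $T$, with its left inverse $\psi$ of $\varphi$. Let $I\subset K=\GL_2(\bZ_p)$ be the group of matrices $\smat abcd$ with $p\mid c$, and let $H\subseteq I$ be the subgroup where $p^{n-1}\mid b$. Put
\[
u^b=\smat 1b01,\qquad \bar u^c=\smat 10c1,\qquad \ell=\varphi^{n-1}(T),\qquad \sigma=\Sym^{h-1}E^2 .
\]
Finally, let $\frakj\subset\calO[[I]]$ be the annihilator of
\[
W=\sigma\otimes\Ind_H^I\bigl(\eta(d)\oplus\eta(a)\bigr).
\]

\begin{dfn}\label{model}
Let $V$ be a finite $\calO[G_{\bQ_p}]$-module. A Wach model of type $(h,\eta)$ of $V$ is a finitely generated $\calO[[T]]$-submodule $N\subset\bD(V)$ with $N[1/T]=\bD(V)$, together with a continuous $\calO$-linear action of $I$, such that
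\begin{enumerate}
\item $\psi(N)\subseteq N$ and $\varphi(\ell^hN)\subseteq\ell^hN$,
\item the matrix $\smat ab01$ acts by $(1+T)^b\gamma_a$, a scalar $z$ acts by $z^{h-1}\eta(z)$, and $\psi\circ\bar u^c=\bar u^{pc}\circ\psi$ for $c\in p\bZ_p$,
\item $\frakj N\subseteq\ell^hN$.
\end{enumerate}
\end{dfn}

Condition (1) bounds the height. As in \cite{Min26}, models need not be projective. The action of $I$ is unique if it exists (Remark \ref{unique}). The main new ingredient is that it exists in every dimension, even though there is no representation of $\GL_2(\bQ_p)$ to produce it.

\begin{prop}[Proposition \ref{existence}]
Every finite module of type $(h,\eta)$ admits a Wach model of type $(h,\eta)$.
\end{prop}

Let $\omega_2$ be a fundamental character of level two. We call $\bar\rho$ \emph{$c$-generic} if the restriction of $\bar\rho^{\rm ss}$ to inertia is a twist of $\omega^j\oplus1$ or of $\omega_2^j\oplus\omega_2^{pj}$, for some $j$ with $c+2\leq j\leq p-2-c$. We can now state our results.

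\begin{thm}[Theorems \ref{main1}, \ref{main2}, \ref{main3}]\label{intro}
\leavevmode
\begin{enumerate}
\item Suppose $\eta\neq1$. A map from $R$ to an Artinian local ring $A$ with residue field $\bF$ factors through $R^{h,\eta}$ if and only if the deformation $\rho_A$ is of type $(h,\eta)$, if and only if $\rho_A$ admits a Wach model of type $(h,\eta)$. In particular $S^{h,\eta}=R^{h,\eta}$.
\item Suppose $\eta=1$. If $\bar\rho$ is $\lceil 2h/(p-2)\rceil$-generic, then $S^{h,1}=R^{h,1}$.
\item Let $3\leq m\leq(p-1)/2$ and $h=mp+1$. Let $\bar\rho=\smat{\omega^m}{*}{0}{\omega}$ be non-split, let $\delta=\varepsilon^h$, and let $E$ be large enough. There is a deformation of $\bar\rho$ to the dual numbers which is not a point of $R^{h,1}$, but which becomes a point of Kisin's crystalline ring of parallel weights $(0,h)$ over the unramified extension of degree $p$.
\end{enumerate}
\end{thm}

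To our knowledge, (1) is the first exact moduli interpretation of a class of Kisin's rings in which both the weight and the conductor are unbounded. It implies that these rings satisfy unramified descent (Corollary \ref{descent}).

Part (3) is an obstruction for a whole class of constructions. A representation is a quotient of the induction of its restriction. So \emph{no condition which is preserved by quotients and by unramified induction can cut out Kisin's crystalline rings}. This applies to the conditions of Fontaine and of Min, and to every refinement of them which keeps these two properties. The representation in (3) is $(m-3)$-generic, so the genericity required in (2) is optimal up to a factor of about two.

The proofs of (1) and (2) use Colmez's functor \cite{Col10} and Pa\v sk\=unas's description of $\frakk$ as the annihilator of certain locally algebraic vectors \cite{Pas15}, an approach which goes back to \cite{Kis09}. A Wach model gives enough such vectors to show that $\frakk$ maps to zero in $A$. Viewing elements of a Wach module as distributions is an idea of Berger and Breuil \cite{BB10}, who used it in dimension two. Part (3) combines the Breuil--M\'ezard conjecture for $\bQ_p$ with the lower bound for multiplicities given by patching.

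\begin{rmk}
Our positive results are limited to two-dimensional representations of $G_{\bQ_p}$ with scalar endomorphisms. We do not know whether (1) has an analogue for supercuspidal types or for the semistable deformation ring.
\end{rmk}

\section{Iwahori action on Wach modules}

The aim of this section is the following statement. Here $\eta$ may be trivial.

\begin{prop}\label{existence}
Every finite module of type $(h,\eta)$ admits a Wach model of type $(h,\eta)$.
\end{prop}

Let $L$ be a lattice in a representation of type $(h,\eta)$, and put $D=D_{\cris}(L[1/p]|_{G_{F_n}})$. It is the direct sum of its $\Gamma$-eigenspaces $D_\chi$ for $\chi\in\{1,\eta\}$, and these are stable under $\varphi$. Write $\Fil=\Fil^0(F_n\otimes_{\bQ_p}D)$.

Let $\calR$ be the Robba ring over $E$. Let $\calE^\dagger$ be its subring of bounded functions and $\calR^+$ its subring of functions on the open unit disc. Put $t=\log(1+T)$. For $m\geq n$ we have the map
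\[
\iota_m:\calR^+\otimes_ED\to F_m[[t]]\otimes_{\bQ_p}D,\qquad f(T)\otimes y\mapsto f(\zeta_{p^m}e^{t/p^m}-1)\otimes\varphi^{-m}(y).
\]
Since the only weights are $0$ and $h$, we have
\begin{equation}\label{fil}
\Fil^0\bigl(F_m((t))\otimes D\bigr)=F_m[[t]]\otimes_{F_n}\Fil+t^hF_m[[t]]\otimes D .
\end{equation}
Define
\[
\calM=\{x\in\calR^+\otimes D:\ \iota_m(x)\in\Fil^0\text{ for all }m\geq n\}.
\]
This is a closed submodule containing $(t/\ell)^h\calR^+\otimes D$, so it is free over $\calR^+$ of rank $\dim D$. Berger's construction of a $(\varphi,\Gamma)$-module from a filtered module \cite[\S\S II--III]{Ber08} gives $\calR\otimes_{\calR^+}\calM=\bD^\dagger_{\rig}(L[1/p])$.

We first recall the Wach module of $L$ in the form that we need, compare \cite[\S3]{BB10}.

\begin{lem}\label{wach}
Let $N(L)$ be the set of elements of $\calM\cap\bD^\dagger(L[1/p])$ which lie in $\bD(L)$. It is a free $\calO[[T]]$-module, and any basis of it is a basis of $\calM$ and of $\bD(L)$. It is stable under $\Gamma$ and $\psi$, and $\ell^hN(L)$ is stable under $\varphi$.
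\end{lem}

\begin{proof}
An invertible matrix over $\calR$ is the product of an invertible matrix over $\calR^+$ and one over $\calE^\dagger$, by \cite[Proposition 6.5]{Ked04}. So $\calM$ and $\bD^\dagger(L[1/p])$ have a common basis. Their intersection is the span of this basis over $\calR^+\cap\calE^\dagger=\calO[[T]][1/p]$. Intersecting with $\bD(L)$ gives a free $\calO[[T]]$-module which spans $\bD(L)$, see \cite[\S II.1]{Ber04}.

It suffices to check the remaining assertions for $\calM$. Stability under $\Gamma$ is clear. Stability under $\psi$ follows from $\iota_m\circ\psi=p^{-1}\mathrm{Tr}_{F_{m+1}/F_m}\circ\iota_{m+1}$. Put $\Phi=\varphi(\ell)/\ell$. If $x\in\calM$, then $\Phi^h\varphi(x)$ satisfies the conditions for $m>n$ because $\iota_m\circ\varphi=\iota_{m-1}$. It satisfies the condition for $m=n$ because $t$ divides $\iota_n(\Phi)$. Thus $\varphi(\ell^hx)\in\ell^h\calM$.
\end{proof}

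Identify $\calR^+$ with the space of locally analytic distributions on $\bZ_p$, so that $(1+T)^x$ is the Dirac mass $\delta_x$. An element $g=\smat abcd\in I$ acts on $\bZ_p$ by $gx=(ax+b)/(cx+d)$. Consider the cocycles
\[
J_1(g,x)=\eta(cx+d),\qquad J_\eta(g,x)=\eta(\det g)\,\eta(cx+d)^{-1}.
\]
There is a continuous action of $I$ on $\calR^+\otimes D$, dual to an action on locally analytic functions, such that
\[
g(\delta_x\otimes y)=(cx+d)^{h-1}J_\chi(g,x)\,\delta_{gx}\otimes y\qquad(y\in D_\chi).
\]
It satisfies the relations of Definition \ref{model}(2), as one checks on Dirac masses.

\begin{lem}\label{rational}
The modules $\calM$ and $\ell^h\calM$ are stable under $I$, and $\frakj\calM\subseteq\ell^h\calM$.
\end{lem}

\begin{proof}
For $m\geq n-1$, let $C_m^\chi$ be the group ring $E[\bZ/p^m]$ with the action $g[x]=J_\chi(g,x)[gx]$. Let $v_1,v_2$ be the standard basis of $E^2$. Integration against functions which are polynomial of degree $<h$ on each coset of $p^m\bZ_p$ gives an $I$-equivariant surjection
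\begin{equation}\label{moment}
\pi_m:\calR^+\otimes D\to\sigma\otimes\bigoplus_\chi C_m^\chi\otimes D_\chi,\qquad \delta_x\otimes y\mapsto(xv_1+v_2)^{h-1}\otimes[x]\otimes y,
\end{equation}
with kernel $\varphi^m(T)^h\calR^+\otimes D$.

Let $m\geq n$. The kernel of the map $C_m^\chi\to F_m\otimes_{\bQ_p}E$ given by $[x]\mapsto\zeta_{p^m}^x$ is spanned by the sums over cosets of $p^{m-1}\bZ/p^m$. The group $I$ permutes these sums up to scalars. So $F_m\otimes E$ becomes a representation $\bar C_m^\chi$ of $I$. It is absolutely irreducible already under $P_0=\smat{\bZ_p^\times}{\bZ_p}01$, because $F_m$ and $\Gal(F_m/\bQ_p)$ generate $\End_{\bQ_p}(F_m)$.

We claim that $\bar C_m^1\cong\bar C_m^\eta$. We may assume $\eta\neq1$. Define $\kappa:\bZ/p^m\to E$ by $\kappa(p^{m-n}z)=\eta(z)$ for $z\in\bZ_p^\times$, and by $\kappa=0$ elsewhere. The identity
\[
gx'-gx=\frac{\det(g)\,(x'-x)}{(cx+d)(cx'+d)}
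\]
gives $J_1(g,x)\kappa(gx'-gx)=J_\eta(g,x')\kappa(x'-x)$. So multiplication by $\sum_z\kappa(z)[z]$ is an $I$-equivariant map $C_m^1\to C_m^\eta$. The image of this element in $F_m\otimes E$ is a Gauss sum of the primitive character $\eta$, which is invertible. This proves the claim.

Hence $F_m\otimes D=\bigoplus_\chi\bar C_m^\chi\otimes D_\chi$ is a sum of copies of one representation of $I$, which is absolutely irreducible under $P_0$. Therefore every $P_0$-stable $E$-subspace of $F_m\otimes D$ is $I$-stable. This applies to
\[
U_m=(1\otimes\varphi^m)(F_m\otimes_{F_n}\Fil).
\]
Let $\bar\pi_m:\calR^+\otimes D\to\sigma\otimes(F_m\otimes D)$ be the map induced by $\pi_m$. We have $\iota_m(\delta_x\otimes y)=\zeta_{p^m}^xe^{xt/p^m}\otimes\varphi^{-m}(y)$. So \eqref{fil} gives
\begin{equation}\label{condition}
\iota_m(x)\in\Fil^0\iff\bar\pi_m(x)\in\sigma\otimes U_m .
\end{equation}
Thus $\calM$ is $I$-stable.

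Finally, $t/\ell$ is a unit modulo $\ell$, and $\iota_m(\ell)$ is a unit for $m\geq n$. So the restriction of $\pi_{n-1}$ to $\calM$ is surjective with kernel $\ell^h\calM$. Since $H$ is the stabiliser of $0\in\bZ/p^{n-1}$, we have $C_{n-1}^1=\Ind_H^I\eta(d)$ and $C_{n-1}^\eta=\Ind_H^I\eta(a)$. So $\frakj$ kills the target of $\pi_{n-1}$.
\end{proof}

To pass to the lattice $N(L)$, we decompose an element along small discs. On each disc, $g$ is close to an affine map. Put $s=\smat p001$ and $x_{m,i}=\psi^m(u^{-i}x)$ for $i\in\bZ_p$. Then
\begin{equation}\label{decomposition}
x=\sum_iu^i\varphi^m(x_{m,i}),
\end{equation}
where $i$ runs over any set of representatives of $\bZ_p/p^m$. For $g\in I$, the matrix $u^{-gi}gu^i$ fixes $0$. So it equals $\tau_i\bar u^{c_i}$, with $\tau_i\in I$ diagonal and $c_i\in p\bZ_p$. Hence
\begin{equation}\label{matrix}
gu^is^m=u^{gi}s^m\tau_i\bar u^{p^mc_i}.
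\end{equation}
For any action satisfying Definition \ref{model}(2), we obtain
\begin{equation}\label{key}
(gx)_{m,gi}=\tau_i\bar u^{p^mc_i}x_{m,i},\qquad gx=\sum_{i=0}^{p^m-1}u^{gi}\varphi^m\bigl(\tau_i\bar u^{p^mc_i}x_{m,i}\bigr).
\end{equation}

\begin{lem}\label{integral}
The group $I$ preserves $N(L)$, and acts continuously for the $(p,T)$-adic topology.
\end{lem}

\begin{proof}
Write $N=N(L)$ and fix a basis of it. Let $|x|_r$ be the largest Gauss norm at radius $r$ of a coordinate of $x$. Fix $r<1$ larger than the absolute values of the zeros of $\varphi^n(T)$.

By Lemma \ref{wach}, the matrix of $\varphi$ has entries in $\Phi^{-h}\calO[[T]]$. Put $e=h\deg\Phi$. For $r\leq r'<1$, we have $|\varphi(x)|_{r'^{1/p}}\leq r'^{-e/p}|x|_{r'}$. Iterating this and using \eqref{decomposition}, we get
\[
|x|_{r^{1/p^m}}\leq r^{-e}\sup_i|x_{m,i}|_r\qquad(x\in\calM).
\]
The inclusion $N\to\calM$ is continuous, so $N$ and $I\cdot N$ are compact in $\calM$. For $x\in N$ and $g\in I$, all the elements $(gx)_{m,i}$ lie in $I\cdot N$ by \eqref{key}. So the coordinates of $gx$ are bounded on the open unit disc, uniformly in $g$ and $x$. Thus $I\cdot N\subseteq p^{-l}N$ for some $l$, and the map $I\times N\to p^{-l}N$ is continuous.

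The subgroup $N+p^{-l}T\ell^hN$ is open in $p^{-l}N$. By compactness it contains $\bar u^cN$ for all sufficiently small $c$. It is also stable under the diagonal matrices, which act through $\Gamma$ and units of $\calO$. Since $\ell^hN$ is stable under $\varphi$, formula \eqref{key} gives
\[
p^lgx\in p^l\bD(L)+\varphi^m(T)\ell^hN
\]
for all large $m$. As $\varphi^m(T)$ tends to $0$ in $(\calO/p^l)[[T]]$, the image of $p^lgx$ in $\bD(L)/p^l$ is zero. So $gx\in\bD(L)\cap N[1/p]=N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{existence}]
Write the module as $L/L'$, where $L'\subseteq L$ is a lattice in the same representation. Then $N(L')=N(L)\cap\bD(L')$, so $N(L)/N(L')$ is a submodule of $\bD(L/L')$ which spans it. It carries an action of $I$ by Lemma \ref{integral}, applied to $L$ and $L'$. Condition (1) follows from Lemma \ref{wach}, and (2) holds by construction. For (3), Lemma \ref{rational} gives $\frakj N(L)\subseteq N(L)\cap\ell^h\calM$. This intersection is $\ell^hN(L)$ by Weierstrass division.
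\end{proof}

\begin{rmk}\label{unique}
If $N$ is a Wach model, then $(\bar u^c-1)N\subseteq T\ell^hN$ for small $c$. So \eqref{key} gives
\[
gx=\lim_m\sum_iu^{gi}\varphi^m(\tau_ix_{m,i}),
\]
and the action of $I$ is determined by the $(\varphi,\Gamma)$-module. This is the formula which Colmez uses in \cite{Col10} to construct $\bD\boxtimes\bP^1$.
\end{rmk}

\section{Crystabelline deformation rings}

We use two results about $G=\GL_2(\bQ_p)$. Smooth representations are on torsion $\calO$-modules, and have central character $\delta\varepsilon^{-1}$, normalised so that its value at $z\in\bZ_p^\times$ is $z^{h-1}\eta(z)$. The monoid $P^+$ generated by $P_0$ and $s$ acts on every $(\varphi,\Gamma)$-module, with $s$ acting by $\varphi$. Let $\bV$ be Colmez's covariant exact functor, and let $(-)^\vee$ denote the Pontryagin dual.

\begin{prop}[{\cite[\S IV]{Col10}}]\label{colmez}
For a smooth representation $\Pi$ of $G$ of finite length, there is a functorial $\calO$-linear $P^+$-equivariant map $\bD(\bV(\Pi))\to\Pi$ with compact open kernel.
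\end{prop}

\begin{proof}
Colmez constructs an \'etale $(\varphi,\Gamma)$-module $\bD(\Pi)$ and a functorial $P_0$-equivariant map $\Pi^\vee\to\bD(\Pi)$. This map has compact open image and carries $s^{-1}$ to $\psi$. By definition, $\bD(\bV(\Pi))$ is the Tate dual of $\bD(\Pi)$. The residue pairing identifies it $P_0$-equivariantly with $\bD(\Pi)^\vee$, and makes $\varphi$ adjoint to $\psi$. So we may take the dual of Colmez's map.
\end{proof}

Let $\sigma(\eta)$ be the trivial representation of $K$ if $\eta=1$. Otherwise, let $K_0(p^n)$ be the subgroup where $p^n\mid c$, and put $\sigma(\eta)=\Ind_{K_0(p^n)}^K\eta(a)\cong\Ind_{K_0(p^n)}^K\eta(d)$.

\begin{thm}[{\cite[\S6]{Pas15}}]\label{paskunas}
There is a smooth representation $\Omega$ of $G$, with a commuting action of $R$, which has the following properties.
\begin{enumerate}
\item For each open ideal $\frakb\subset R$, the representation $\Omega[\frakb]$ has finite length, and there is an $R$-linear isomorphism $\bV(\Omega[\frakb])\cong\rho^{\un}\otimes_R(R/\frakb)^\vee$.
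\item $\Omega^{\SL_2(\bQ_p)}=0$.
\item $\Omega$ is injective among smooth representations of $K$ with the given central character.
\item For each $K$-stable lattice $\Theta\subset\sigma\otimes\sigma(\eta)$, the annihilator of $\Hom_K(\Theta,\Omega)$ in $R$ is $\frakk$.
\item Every irreducible $K$-subrepresentation of $\Omega$ is a Serre weight of $\bar\rho$.
\end{enumerate}
\end{thm}

Here $\Omega$ is the Pontryagin dual of the module denoted by $N$ in \cite{Pas15}. Property (1) is stated there for the functor $M\mapsto\bV(M^\vee)^\vee(\delta)$, and we have used that $\Hom_R(\rho^{\un},R)(\delta)\cong\rho^{\un}$.

The next lemma turns a Wach model into locally algebraic vectors.

\begin{lem}\label{equivariance}
Let $N$ be a Wach model of type $(h,\eta)$ of a finite module $V$. Let $\alpha:\bD(V)\to\Omega$ be a continuous $\calO$-linear $P^+$-equivariant map. Then $\alpha|_N$ is $I$-equivariant and $\alpha(\ell^hN)=0$. If $\eta\neq1$, then $\frakk\,\alpha(N)=0$.
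\end{lem}

\begin{proof}
The map $\alpha|_N$ has open kernel and finite image. So for all sufficiently small $c$, we have $\alpha(\bar u^cx)=\alpha(x)=\bar u^c\alpha(x)$ for every $x\in N$. Also $\alpha$ commutes with the diagonal matrices in $I$, as the central characters agree. For large $m$, formulas \eqref{key}, \eqref{matrix} and \eqref{decomposition} give
\[
\alpha(gx)=\sum_iu^{gi}s^m\tau_i\bar u^{p^mc_i}\alpha(x_{m,i})=g\sum_iu^is^m\alpha(x_{m,i})=g\alpha(x).
\]

Let $x\in\ell^hN$. Then $\varphi^m(Tx)$ tends to $0$, so $s^m\alpha(Tx)=0$ for large $m$. Hence $\alpha(Tx)=0$, which says that $u^1$ fixes $\alpha(x)$. Applying this to all the $\varphi^m(x)$, we find that $\alpha(x)$ is fixed by $u^b$ for every $b\in\bQ_p$. It is also fixed by some $\bar u^c$ with $c\neq0$. These elements generate $\SL_2(\bQ_p)$, so $\alpha(x)=0$ by Theorem \ref{paskunas}(2).

Now suppose $\eta\neq1$. We have shown that $\frakj$ kills $\alpha(N)$. So $\alpha(N)$ is the image of a finite sum of copies of $\calO[[I]]/\frakj$, which is a lattice in a sum of copies of $W$. By Theorem \ref{paskunas}(3), $\Omega$ is injective as a representation of $I$, so the map extends to any larger $I$-stable lattice. We choose this lattice to be a sum of lattices $\Ind_H^I\Lambda$, where $\Lambda$ is an $H$-stable lattice in $\sigma\otimes\eta(a)$ or $\sigma\otimes\eta(d)$.

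It thus suffices to show that $\frakk$ kills the image of any $H$-equivariant map $\Lambda\to\Omega$. We have $s^{1-n}Hs^{n-1}=K_0(p^n)$. Conjugation by $s$ preserves the diagonal entries and the isomorphism class of $\sigma$. By Frobenius reciprocity, the translate of the image by $s^{1-n}$ is therefore contained in the image of a $K$-equivariant map from a lattice in $\sigma\otimes\sigma(\eta)$. We conclude by Theorem \ref{paskunas}(4).
\end{proof}

We must show that these vectors are sufficiently numerous. Let $\bD^+(\bar\rho)$ be the set of $x\in\bD(\bar\rho)$ such that the sequence $\varphi^m(x)$ is bounded. It is the largest $\varphi$-stable $\bF[[T]]$-lattice. From now on $A$ denotes an Artinian local $R$-algebra with residue field $\bF$, and $\rho_A=\rho^{\un}\otimes_RA$.

\begin{lem}\label{socle}
Let $\frakb=\Ker(R\to A)$, and suppose that $\frakk\not\subseteq\frakb$. Then there are an element $f\in\frakk$ with $f\frakm\subseteq\frakb$, a continuous $\calO$-linear $P^+$-equivariant map $\alpha:\bD(\rho_A)\to\Omega[\frakb]$, and a surjection $\beta:\rho_A\to\bar\rho$, such that
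\[
f\alpha(x)=0\ \Longrightarrow\ \beta(x)\in\bD^+(\bar\rho)\qquad(x\in\bD(\rho_A)).
\]
\end{lem}

\begin{proof}
Choose $f\in\frakk$ whose image in $R/\frakb$ is a non-zero element of the socle. The module $(R/\frakb)^\vee$ is an injective cogenerator over $R/\frakb$. So there is an $R$-linear map $\lambda:A\to(R/\frakb)^\vee$ with $\lambda(f)\neq0$. By Theorem \ref{paskunas}(1) it induces a map $\rho_A\to\bV(\Omega[\frakb])$, and Proposition \ref{colmez} then gives $\alpha$.

The image of $f\lambda$ is the one-dimensional socle of $(R/\frakb)^\vee$. So $f\lambda$ induces a surjection $\beta$ from $\rho_A$ onto $\bar\rho\subseteq\bV(\Omega[\frakb])$. If $f\alpha(x)=0$, then $\beta(x)$ lies in the kernel of $\bD(\bar\rho)\to\Omega[\frakb]$. This kernel is compact and $\varphi$-stable, so it is contained in $\bD^+(\bar\rho)$.
\end{proof}

\begin{thm}\label{main1}
Consider the following statements.
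\begin{enumerate}
\item The map $R\to A$ factors through $R^{h,\eta}$.
\item $\rho_A$ is of type $(h,\eta)$.
\item $\rho_A$ admits a Wach model of type $(h,\eta)$.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)$. If $\eta\neq1$, the three statements are equivalent.
\end{thm}

\begin{proof}
Assume (1). The ring $R^{h,\eta}$ is reduced and $\calO$-flat, so the kernels of its maps to finite extensions of $E$ have zero intersection. By compactness, finitely many of them have intersection contained in the open ideal $\Ker(R^{h,\eta}\to A)$. So the map to $A$ factors through the image $B$ of $R^{h,\eta}$ in a finite product of finite extensions of $E$. Then $\rho^{\un}\otimes_RB$ is a lattice in a representation of type $(h,\eta)$, and $\rho_A$ is a quotient of a finite sum of copies of it. This proves (2). The implication $(2)\Rightarrow(3)$ is Proposition \ref{existence}.

Now let $\eta\neq1$, let $N$ be a Wach model of $\rho_A$, and suppose that (1) fails. Take $f,\alpha,\beta$ as in Lemma \ref{socle}. By Lemma \ref{equivariance} we have $f\alpha(N)=0$. So $\bar N=\beta(N)$ is a $\psi$-stable lattice contained in $M=\bD^+(\bar\rho)$.

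By \eqref{decomposition}, $\bar N$ is contained in $(\varphi^m)^*M=\bF[[T]]\varphi^m(M)$ for every $m$. The colength of $(\varphi^m)^*M$ in $M$ is $1+p+\dots+p^{m-1}$ times that of $\varphi^*M$. So $\varphi^*M=M$, which means that $\bar\rho|_{G_{F_\infty}}$ is unramified. Then $\bar\rho$ factors through the abelian group $\Gal(\bQ_p^{\rm ur}F_\infty/\bQ_p)$. This contradicts $\End(\bar\rho)=\bF$.
\end{proof}

Write $\bQ_q$ for the unramified extension of $\bQ_p$ with residue field $\bF_q$.

\begin{cor}\label{descent}
Suppose that $\rho_A|_{G_{\bQ_q}}$ is a point of Kisin's framed potentially crystalline ring of parallel weights $(0,h)$ and type $1\oplus\eta$. Then $\rho_A$ is of type $(h,\eta)$. If $\eta\neq1$, it is a point of $R^{h,\eta}$.
\end{cor}

\begin{proof}
As in the proof of $(1)\Rightarrow(2)$, the restriction is a quotient of a lattice $L$ in a sum of potentially crystalline representations of $G_{\bQ_q}$ with these weights and this type. The induction of $L[1/p]$ to $G_{\bQ_p}$ is of type $(h,\eta)$, and $\rho_A$ is a quotient of the induction of $L$. The last assertion follows from Theorem \ref{main1}.
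\end{proof}

\section{Crystalline deformation rings}

In this section $\eta=1$, so that $n=1$ and $\ell=T$. Now $\Ind_I^K\sigma$ is the sum of $\sigma$ and its tensor product with the Steinberg representation. The second summand also detects semistable representations which are not crystalline. We therefore need vectors which are algebraic for all of $K$.

\begin{thm}\label{main2}
Let $c=\lceil2h/(p-2)\rceil$. If $\bar\rho$ is $c$-generic, then $S^{h,1}=R^{h,1}$.
\end{thm}

We begin with two estimates. Put $k=\lfloor(h-1)/(p-1)\rfloor$. The hypothesis implies $k<c<p$. Let $L$ be a lattice in a representation of type $(h,1)$, and put $N=N(L)$ and $Q=N/T^hN$. The map $\pi_0$ of \eqref{moment} identifies $Q$ with an $I$-stable lattice in $\sigma\otimes D$, where $K$ acts trivially on $D$.

\begin{lem}\label{estimate}
We have $(\bar u^p-1)^cQ\subseteq\varpi p^kQ$.
\end{lem}

\begin{proof}
Let $\Delta$ be the torsion subgroup of $\Gamma$. By averaging, we find $T_0\equiv T\bmod T^2$ in $\bZ_p[[T]]$ on which $\Delta$ acts by the Teichm\"uller character. As $\Gamma$ acts trivially on $N/TN\subset D$, we also find a $\Delta$-invariant basis $(e_j)$ of $N$. On the space $N[1/p]/T^{h+1}=E[t]/t^{h+1}\otimes D$, and likewise on $Q[1/p]$, define
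\[
w\Bigl(\sum\lambda_{ij}T_0^ie_j\Bigr)=\min_{i,j}\bigl((p-1)v_p(\lambda_{ij})+i\bigr).
\]
We say that an operator has order $\geq m$ if it raises $w$ by at least $m$.

Let $\gamma=\gamma_{1+p}$. The element $(\gamma-1)T_0^ie_j$ lies in $pT_0^iN+T_0^{i+1}N$, and in the same $\Delta$-eigenspace as $T_0^ie_j$. So it lies in $pT_0^iN+T_0^{i+p-1}N$, and $\gamma-1$ has order $\geq p-1$. Hence
\[
\nabla=\frac{\log\gamma}{\log(1+p)}=t\frac{d}{dt}
\]
has order $\geq0$.

Since $i-(p-1)v_p(i)\geq1$ for all $i\geq1$, the series $t/T_0$ has order $\geq0$. Its constant term is $1$, so its inverse also has order $\geq0$. Thus division by $t$ has order $\geq-1$.

The element $Y=\smat0010$ of the Lie algebra acts on $\sigma=E[t]/t^h$ by $Yt^i=i(h-i)t^{i-1}$. In other words $Y=t^{-1}\nabla(h-\nabla)$, computed on a lift modulo $t^{h+1}$. So $Y$ has order $\geq-1$. As $(p-1)v_p(i!)\leq i-1$, the operator $\bar u^p-1=\sum_{i\geq1}(pY)^i/i!$ has order $\geq p-2$.

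On $(\bar u^p-1)^cQ$ we therefore have $w\geq c(p-2)>k(p-1)+h-1$. So every coefficient $\lambda_{ij}$ has valuation greater than $k$.
\end{proof}

\begin{lem}\label{interpolation}
There is a finitely supported family $(\nu_y)_{y\in\bZ_p^\times}$ in $\bZ_p$ such that $\sum_y\nu_y\bar u^y$ acts on $\sigma$ as multiplication by $p^k$.
\end{lem}

\begin{proof}
The matrix entries of $\bar u^y$ on $\sigma$ are polynomials in $y$ of degree $<h$. So we need $\sum_y\nu_yP(y)=p^kP(0)$ for all polynomials $P$ of degree $<h$. Averaging over $\mu_{p-1}$ reduces us to the case $P(y)=P_1(y^{p-1})$ with $\deg P_1\leq k$. The numbers $1+ip$ for $0\leq i\leq k$ are $(p-1)$-th powers of units. Lagrange interpolation at these numbers expresses $P_1(0)$ with coefficients in $p^{-k}\bZ_p$, because $k<p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Theorem \ref{main1}, it suffices to show that a deformation $\rho_A$ of type $(h,1)$ is a point of $R^{h,1}$. Suppose that it is not, and take $f,\alpha,\beta$ as in Lemma \ref{socle}. Choose a surjection $L\to\rho_A$, and compose $\alpha$ and $\beta$ with it. By Lemma \ref{equivariance}, $\alpha$ induces an $I$-equivariant map $Q\to\Omega[\frakb]$.

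We first extend this map to a representation of $K$. On $\sigma\otimes D$, the Frobenius acts by $s\otimes\varphi$. So $Q_0=\varphi(Q)$ is a lattice stable under $sIs^{-1}$, which is the stabiliser in $K$ of $0\in\bP^1(\bF_p)$. Put $Q_{g0}=gQ_0$ for $g\in K$, and
\[
X=\bigoplus_{i\in\bP^1(\bF_p)}Q_i=\Ind_{sIs^{-1}}^KQ_0 .
\]
The map $\varphi(x)\mapsto s\alpha(x)$ on $Q_0$ extends to a $K$-equivariant map $\tilde\alpha:X\to\Omega[\frakb]$.

Let $x=\sum_{i=0}^{p-1}u^i\varphi(x_i)$ with $x_i\in N$. Define $\theta(x)\in X$ to have component $\pi_0(u^i\varphi(x_i))$ at $i\in\bF_p$, and component $0$ at $\infty$. Every element of $X$ which vanishes at $\infty$ has this form. The map $\theta$ commutes with $T=u^1-1$, and
\[
\tilde\alpha(\theta(x))=\alpha(x),\qquad\pi_0(x)=\sum_i\theta(x)_i,\qquad\bar\pi_1(x)=\sum_i\zeta_p^i\otimes\theta(x)_i .
\]
Put $U=\sigma\otimes\varphi(\Fil^0D)$. The element $x$ lies in $\bD(L)$, is overconvergent, and satisfies the conditions \eqref{condition} for $m\geq2$. By the condition for $m=1$,
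\begin{equation}\label{congruent}
x\in N\iff\text{the components $\theta(x)_i$ for $i\in\bF_p$ are all congruent modulo $U$}.
\end{equation}

Let $\calB\subseteq X$ consist of the elements whose $p+1$ components are all congruent modulo $U$. Let $\calF\subseteq\calB$ consist of those whose components have sum zero. The components of an element of $\calF$ lie in $U$. Both modules are $K$-stable, and the sum identifies $\calB/\calF$ with a $K$-stable lattice in $\sigma\otimes D$.

We claim that $\tilde\alpha(\calF)=0$. By \eqref{congruent}, an element of $\calF$ which vanishes at $\infty$ equals $\theta(x)$ for some $x\in T^hN$. So $\tilde\alpha$ kills it. By equivariance, $\tilde\alpha$ kills every element of $\calF$ with at least one vanishing component.

Now let $\xi\in\calF$. The action of $u^1$ on $Q_\infty$ corresponds to that of $s^{-1}\bar u^1s=\bar u^p$ on $Q$. So Lemma \ref{estimate} gives
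\begin{equation}\label{infinity}
T^cQ_\infty\subseteq\varpi p^kQ_\infty .
\end{equation}
Hence the component of $T^c\xi$ at $\infty$ is $p^kz$ for some $z\in Q_\infty\cap U$. Regard $z$ as an element of $X$, and put
\[
\xi'=p^kz-\sum_y\nu_y\bar u^yz .
\]
By Lemma \ref{interpolation}, $\xi'$ lies in $\calF$. As $\bar u^y\infty=1/y$, it has component $0$ at $0$ and component $p^kz$ at $\infty$. So $\xi'$ and $T^c\xi-\xi'$ each have a vanishing component. This shows that $T^c\tilde\alpha(\calF)=0$.

If $\tilde\alpha(\calF)$ were non-zero, it would contain a Serre weight of $\bar\rho$ by Theorem \ref{paskunas}(5). The operator $T$ has a single Jordan block on a Serre weight, so this weight would have dimension at most $c$. With $j$ as in the definition of genericity, the Serre weights of $\bar\rho$ have dimension $j$, $p-1-j$ or $p+1-j$. All of these exceed $c$, which proves the claim.

So $\tilde\alpha(\calB)$ is a quotient of a lattice in a sum of copies of $\sigma$. By Theorem \ref{paskunas}(3) and (4), it is killed by $\frakk$.

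Next we show that $f\alpha(T^cN)=0$. Let $x\in N$, and let $\bar z\in(\sigma\otimes D)/U$ be the common class of the $\theta(x)_i$ for $i\in\bF_p$. For a unit $y$, the matrix $\bar u^y$ carries $Q_{-1/y}$ to $Q_\infty$. So $\bar u^y\bar z$ lies in the image of $Q_\infty$. By Lemma \ref{interpolation}, $\bar z$ then has a lift $z\in p^{-k}Q_\infty$. The components of $\theta(x)+z\in X[1/p]$ are all congruent modulo $U$. By \eqref{infinity}, we have $T^cz\in\varpi Q_\infty$ and $\theta(T^cx)+T^cz\in\calB$. Since $f$ kills both $\tilde\alpha(\calB)$ and $\varpi\Omega[\frakb]$, we get $f\alpha(T^cx)=0$.

By Lemma \ref{socle}, the lattice $\bar N=\beta(N)$ satisfies
\[
T^c\bar N\subseteq\bD^+(\bar\rho).
\]
It is stable under $\psi$ and $\Gamma$, and $\Delta$ acts trivially on $\bar N/T\bar N$. We show that this contradicts genericity. For this we may enlarge $\bF$.

Suppose that $\bar\rho$ is reducible, and let $\chi$ be its subcharacter or its quotient character. The lattice which $\bar N$ induces in $\bD(\chi)$ has the same properties. So it equals $T^{-a}\bD^+(\chi)$ with $0\leq a\leq c$, and $\chi=\omega^a$ on inertia. The ratio of the two characters is then $\omega^b$ on inertia, with $|b|\leq c$. This is a contradiction.

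Suppose that $\bar\rho$ is irreducible. By \cite[\S2.1]{Ber10}, up to a twist, $\bD(\bar\rho)$ has a $\Delta$-invariant basis modulo higher powers of $T$, say $e_0,e_1$, with $\varphi(e_0)=e_1$ and $\varphi(e_1)=-T^{-j(p-1)}e_0$. More precisely, $\gamma(e_i)\in(1+T\bF[[T]])e_i$ for all $\gamma\in\Gamma$. So $M=\bD^+(\bar\rho)$ has basis $Te_0,T^je_1$, and the two characters of $\Delta$ on $M/TM$ have ratio $\omega^{j-1}$.

For $x\in M$, the sequence $\varphi^m(x)$ tends to $0$. Hence $x=\psi^m\varphi^m(x)\in\bar N$. Thus $T^c\bar N\subseteq M\subseteq\bar N$, and $M/TM$ is a subquotient of $\bar N/T^{c+1}\bar N$. The characters of $\Delta$ on the latter are $1,\omega,\dots,\omega^c$. This is impossible, since $c<j-1<p-1-c$.
\end{proof}

We now show that the genericity hypothesis cannot be dropped. Let $q=p^p$ and assume that $E$ contains $\bQ_q$.

\begin{thm}\label{main3}
Let $3\leq m\leq(p-1)/2$, $h=mp+1$ and $\delta=\varepsilon^h$. Let $\bar\rho=\smat{\omega^m}{*}{0}{\omega}$ be non-split. There is a deformation of $\bar\rho$ to $\bF[\epsilon]/\epsilon^2$ with determinant $\delta$ which is not a point of $R^{h,1}$, but whose restriction to $G_{\bQ_q}$ is a point of Kisin's crystalline ring of parallel weights $(0,h)$. In particular $S^{h,1}\neq R^{h,1}$.
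\end{thm}

The character $\omega^{m-1}$ is non-trivial on $G_{\bQ_q}$. So $\bar\rho|_{G_{\bQ_q}}$ is still non-split by inflation--restriction, and it has scalar endomorphisms. Let $R_q^h$ be its crystalline deformation ring with parallel weights $(0,h)$ and determinant $\delta$. By \cite{Kis08}, the rings $R^{h,1}$ and $R^h_q$ are reduced, $\calO$-flat and equidimensional, of relative dimensions $1$ and $p$. The framed rings without a determinant condition are power series rings over them.

We recall what is known about their Hilbert--Samuel multiplicities. The only Serre weight of $\bar\rho$ is $\varsigma=\det\otimes\,\Sym^{m-2}$. By the Breuil--M\'ezard conjecture for $\bQ_p$, proved in \cite{Kis09} and \cite[Theorem 1.1]{Pas15},
\begin{equation}\label{BM1}
e(R^{h,1}/\varpi)=[\Sym^{mp}:\varsigma]_{\GL_2(\bF_p)}.
\end{equation}

Over $\bQ_q$, patching gives one inequality of the conjecture in every regular weight: the multiplicity is at least $\sum_{\varsigma'}a_{\varsigma'}\mu_{\varsigma'}$. Here $a_{\varsigma'}$ is the multiplicity of the Serre weight $\varsigma'$ in the reduction of the corresponding algebraic representation, and the $\mu_{\varsigma'}\geq0$ are the Gee--Kisin multiplicities. See \cite[\S\S4.3--4.5]{GK14}, with the same weight at all places above $p$, or \cite[\S8.6]{EG23}. For $\varsigma'$ in the Fontaine--Laffaille range, $\mu_{\varsigma'}$ is positive if there is a crystalline lift of that weight.

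Our $\bar\rho$ lifts to a crystalline extension of $\varepsilon$ by $\varepsilon^m$, since $H^2(G_{\bQ_p},\omega^{m-1})=0$ and $m-1\geq2$. Writing $(i)$ for the $i$-th Frobenius twist, we get
\begin{equation}\label{BM2}
e(R_q^h/\varpi)\geq\Bigl[\bigotimes_{i\in\bZ/p}(\Sym^{mp})^{(i)}:\bigotimes_{i\in\bZ/p}\varsigma^{(i)}\Bigr]_{\GL_2(\bF_q)}.
\end{equation}

\begin{lem}\label{multiplicity}
The right hand side of \eqref{BM1} is $1$. The right hand side of \eqref{BM2} is at least $2$.
\end{lem}

\begin{proof}
Write $S_j$ and $\sd$ for the classes of $\Sym^j$ and $\det$ in the Grothendieck ring, with $S_{-1}=0$. Comparing characters gives
\[
S_{ap+b}=S_bS_a^{(1)}+\sd^{b+1}S_{p-2-b}S_{a-1}^{(1)}\qquad(a\geq0,\ 0\leq b\leq p-1).
\]
In particular
\begin{equation}\label{expansion}
S_{mp}=S_m^{(1)}+\sd S_{p-2}S_{m-1}^{(1)}.
\end{equation}

For $\GL_2(\bF_p)$, the Clebsch--Gordan formula turns this into
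\[
S_{mp}=S_m+\sum_{i=0}^{m-1}\sd^{1+i}S_{p+j_i},\qquad j_i=m-3-2i .
\]
If $j_i<0$, then $S_{p+j_i}$ is irreducible and $p+j_i\geq p-1-m>m-2$. If $j=j_i\geq0$, then
\[
S_{p+j}=S_{j+1}+\sd S_{j-1}+\sd^{j+1}S_{p-2-j},
\]
and $p-2-j>m-2$. So a twist of $S_{m-2}$ occurs exactly once, for $i=0$, and it is $\sd S_{m-2}$.

For $\GL_2(\bF_q)$, expand $\prod_iS_{mp}^{(i)}$ using \eqref{expansion}. Take the second summand in every factor, or in every factor except the one with $i=0$. This gives two different terms of the expansion,
\[
\prod_i(\sd S_{p-2}S_{m-1})^{(i)}\qquad\text{and}\qquad S_{m-1}^{(0)}\,(\sd S_{p-2}S_m)^{(1)}\prod_{i\neq0,1}(\sd S_{p-2}S_{m-1})^{(i)}.
\]
The class $S_{p-2}S_{m-1}$ contains $S_{p+m-3}$, hence $S_{m-3}S_1^{(1)}$. Likewise $S_{p-2}S_m$ contains $S_{m-2}S_1^{(1)}$. So the two terms contain, respectively,
\[
\prod_i(\sd S_{m-3}S_1)^{(i)}\qquad\text{and}\qquad(S_{m-1}S_1)^{(0)}\,(\sd S_{m-2})^{(1)}\prod_{i\neq0,1}(\sd S_{m-3}S_1)^{(i)}.
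\]
Both $\sd S_{m-3}S_1$ and $S_{m-1}S_1$ contain $\sd S_{m-2}$. Thus each term contains $\prod_i(\sd S_{m-2})^{(i)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By Lemma \ref{multiplicity}, we have $e(R^{h,1})\leq e(R^{h,1}/\varpi)=1$. The ring $R^{h,1}$ is complete and unmixed, so it is regular by Nagata's multiplicity one criterion. Then $\varpi$ is not in the square of its maximal ideal, again because $e(R^{h,1}/\varpi)=1$. So the tangent space
\[
\mathfrak t\subseteq H^1(G_{\bQ_p},\ad^0\bar\rho)
\]
of $R^{h,1}/\varpi$ has dimension $1$.

The ring $R_q^h/\varpi$ has dimension $p$ and multiplicity at least $2$. So its tangent space
\[
\mathfrak t_q\subseteq H^1(G_{\bQ_q},\ad^0\bar\rho)
\]
has dimension greater than $p$. The group $C=\Gal(\bQ_q/\bQ_p)$ acts by conjugation on the deformations of $\bar\rho|_{G_{\bQ_q}}$. It preserves the crystalline points of parallel weights $(0,h)$. So it acts on $R_q^h$ and preserves $\mathfrak t_q$.

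Since $C$ is cyclic of order $p$, an indecomposable $\bF[C]$-module has dimension at most $p$ and has a non-zero invariant vector. Hence $\dim\mathfrak t_q^C\geq2$. As $H^0(G_{\bQ_q},\ad^0\bar\rho)=0$, restriction is an isomorphism
\[
H^1(G_{\bQ_p},\ad^0\bar\rho)\xrightarrow{\ \sim\ }H^1(G_{\bQ_q},\ad^0\bar\rho)^C .
\]
So some class outside $\mathfrak t$ restricts to an element of $\mathfrak t_q$. This class is the required deformation. It is of type $(h,1)$ by Corollary \ref{descent}, so $S^{h,1}\neq R^{h,1}$.
\end{proof}

\end{document}
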